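\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{introex}{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\def\quot{/\!\!/}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ybar}{\overline{Y}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Torus Actions of Complexity Two]
      {Torus Actions of Complexity Two \\ on Affine Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

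\begin{abstract}
We show that a non-linearizable effective action of an
$(n-2)$-dimensional torus on $\C^n$ gives rise to a Platonic triple.
It follows that, for every $n$, such actions are linearizable unless
their weights satisfy an explicit arithmetic condition, and that those
with given weights depend on at most four parameters. On $\C^4$, a given
system of weights belongs to at most one non-linearizable action, and we
write down the equation of the only candidate.
\end{abstract}

\maketitle

\section*{Introduction}

We study effective actions of a torus $T$ of dimension $n-2$ on $\C^n$.
The linearization problem asks whether a torus action on affine space
becomes linear in suitable polynomial coordinates. For tori of dimension
$n$ and $n-1$, Bia{\l}ynicki-Birula~\cite{BB} showed that it does.
In the theory of Altmann and Hausen~\cite{AH}, these are the actions
whose polyhedral divisor lives on a point or a curve. We treat the next
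case, in which it lives on a surface.

For $n=3$, linearizability is a theorem of Kaliman, Koras, Makar-Limanov
and Russell~\cite{KKMR}. Koras and Russell~\cite{KR97} encode the
possible counterexamples by pairs of embedded lines in the plane. Kaliman
and Makar-Limanov~\cite{KML} exclude them by studying dominant morphisms
from $\C^3$ and locally nilpotent derivations. For larger $n$, some cases
are settled in~\cite{KR89} and~\cite{KS}. Liendo and Petitjean~\cite{LP}
describe the contractible hyperbolic candidates by polyhedral divisors.
Pairs of lines have arbitrarily many moduli, so descriptions of this kind
leave unbounded families to be examined. In higher complexity, such
families do occur. The counterexample to cancellation in~\cite{OA} and its
variations in~\cite{ADWW} give arbitrarily large families of inequivalent
$\C^*$-actions on $\C^5$, all with the same weights.

We show that complexity two behaves differently. For a non-linearizable
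action, the quotient $\C^n \quot T$ turns out to be a cyclic quotient of the
plane. The quotient map has multiple fibers along two curves, with coprime
multiplicities $a,b \ge 2$. Both curves pass through the image of the fixed
point, and they meet in $k \ge 1$ further points.

\begin{introex}
Let $p$ be a polynomial with $k$ simple roots and $p(0)=1$. Consider
$$
z^a+t^b \; = \; x \, p(xy)
$$
with the $\C^*$-action of weights $(ab,-ab,b,a)$ on $(x,y,z,t)$.
The quotient is the plane with coordinates $u=z^ay$ and $v=xy$.
The two curves are $u=0$ and $u=vp(v)$, and they meet at the origin and in
$k$ other points. Taking the product with the standard action of
$(\C^*)^{n-3}$ on $\C^{n-3}$ gives an action of complexity two in dimension~$n$.
\end{introex}

Our results are summarized as follows; see Theorems~\ref{normalform},
\ref{platonic} and~\ref{onepoint}, and Section~\ref{counting}.

\begin{introthm}
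For every $n$, the numbers $a,b,k$ of a non-linearizable effective action of
an $(n-2)$-dimensional torus on $\C^n$ satisfy
$$
\frac1a+\frac1b+\frac1k \; > \; 1.
$$
In particular $k \le 5$, and the actions with a given tangent representation
depend on at most four parameters. If $n=4$, then $k=1$. An action with $k=1$ is
determined by its tangent representation, and is given by
equation~\eqref{unique}.
\end{introthm}

This yields linearization criteria that can be read off from the weights.
For instance, suppose that the quotient is of type $\frac1r(1,q)$, and let
$qq' \equiv 1 \bmod r$ with $1 \le q,q' \le r$. Then the action is linearizable
as soon as $qq' > 5r+1$. Moreover, $\Aut(\C^4)$ contains only countably many
conjugacy classes of two-dimensional tori.

These results fall short of solving the linearization problem in complexity
two, because we do not decide which of the remaining varieties are affine
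spaces. For $n=4$, they include the cylinder over the Russell cubic, for which
see~\cite{Po} and~\cite{ADWW}.

The normal form in Theorem~\ref{normalform} follows the pattern
of~\cite{KR97} and~\cite{LP}, and we prove it in the form we need. The new
points are the bounds for $k$. We use the same two properties of affine space
as~\cite{KML}, but translate them into statements on the surface carrying the
polyhedral divisor, where $n$ plays no role. Pulling back pluricanonical forms
with fractional poles is an idea from Campana's theory of orbifold
bases~\cite{Ca}.

\tableofcontents

\section{Representations of complexity two}

In this section, we fix the combinatorial data of a linear action.
The ground field is $\C$, and $T$ is a torus of dimension $n-2$ with character
lattice $M$.

Let $V$ be a faithful representation of $T$ with coordinates
$\xi_1,\dots,\xi_n$ of degrees $w_1,\dots,w_n \in M$. The kernel $L$ of the
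degree map $\Z^n \to M$ has rank two. The coordinates of $\Z^n$ restrict to
linear forms $\lambda_1,\dots,\lambda_n$, which generate the dual lattice~$L^*$.

Suppose that $V \quot T$ is a surface. This means that the $\lambda_i$ span a
pointed cone. Let $\varrho_1,\varrho_2$ be the primitive generators of this
cone, and write
$$
\lambda_i \; = \; \alpha_i\varrho_1+\beta_i\varrho_2,
\qquad \alpha_i,\beta_i \in \Q_{\ge 0}.
$$
The map $(\varrho_1,\varrho_2)$ identifies $L$ with a lattice
$$
L \; = \; \{(m_1,m_2) \in \Z^2; \; m_1+qm_2 \equiv 0 \bmod r\},
$$
where $1 \le q \le r$ and $\gcd(q,r)=1$. The invariant Laurent monomials are
$$
\xi^{(m_1,m_2)} \; := \; \prod \xi_i^{m_1\alpha_i+m_2\beta_i},
\qquad (m_1,m_2) \in L.
$$
Thus $V \quot T = \C^2/\mu_r$, where $\mu_r$ acts with weights $(1,q)$.
We divide the indices into four sets:
$$
\begin{array}{ll}
J_1 := \{i; \; \alpha_i>0=\beta_i\}, \quad & I := \{i; \; \alpha_i,\beta_i>0\},
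\\[2pt]
J_2 := \{i; \; \beta_i>0=\alpha_i\}, & I_0 := \{i; \; \lambda_i=0\}.
\end{array}
$$
For $i \in J_1$ or $i \in J_2$, the hyperplane $\xi_i=0$ is mapped onto one of the
two toric curves of $V \quot T$, with multiplicity $\alpha_i$ or $\beta_i$.
For $i \in I$, it is contracted to the vertex. The hyperplanes with $i \in I_0$
dominate $V \quot T$; they are the ones fixed pointwise by a one-dimensional
subtorus.

\begin{definition}
Let $V$ be as above.
\begin{enumerate}
\item
We call $\varrho_\nu$ {\em plain\/} if $J_\nu$ consists of one index $i$, and
$\lambda_i=\varrho_\nu$.
\item
We call $V$ {\em critical of type $(a,b;r,q)$\/} if, after renumbering,
$J_1=\{1\}$ and $J_2=\{2\}$, and $a:=\alpha_1$ and $b:=\beta_2$ are coprime
integers greater than one.
\end{enumerate}
\end{definition}

For critical $V$, the set $I$ is not empty, since $a\varrho_1$ and $b\varrho_2$
do not generate $L^*$. Hence $\vert I_0 \vert \le n-3$.

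\section{Lines and torus actions}

In this section, we construct the candidates for non-linearizable actions
and state the main results. By~\cite[Section~11]{AH}, the polyhedral divisor of
$V$ lives on a toric modification of $\C^2/\mu_r$. It is supported on the two
axes and the exceptional curves. The candidates arise when one axis is replaced
by another embedded line. We define them directly by an equation.

Let $V$ be critical of type $(a,b;r,q)$, and let $u,v$ be coordinates on $\C^2$
of weights $1,q$.

\begin{definition}
An {\em admissible line\/} is the image of a closed embedding
$s \mapsto (u(s),v(s))$ of $\C$ into $\C^2$ such that
\begin{enumerate}
\item
$u(s)=s\,p(s^r)$, where $p$ has degree $k \ge 1$, simple roots, and $p(0)=1$,
\item
all exponents occurring in $v(s)$ are positive, congruent to $q$ modulo $r$, and
less than $kr+1$.
\end{enumerate}
Its {\em equation\/} is the irreducible polynomial $g(u,v)$ vanishing on it,
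normalized by $\partial g/\partial v\,(0,0)=1$.
\end{definition}

The polynomial $g$ is semiinvariant of weight $q$, and $g(u,0) \ne 0$. Let $e$
be the order of $g(u,0)$ at zero, and put $\gamma_i:=\min(e\alpha_i,\beta_i)$.
For variables $y_3,\dots,y_n$, we abbreviate
$y^\alpha:=\prod_{i \ge 3}y_i^{\alpha_i}$, and so on.

\begin{definition}
We denote by $X(V,g) \subset \C^{n+1}$ the hypersurface
\begin{equation}\label{hyp}
t^b \, y^{\beta-\gamma} \; = \; y^{-\gamma} \, g(z^ay^\alpha,\, xy^\gamma).
\end{equation}
The torus acts by giving $z,t,y_i$ the degrees $w_1,w_2,w_i$, and giving $x$ the
degree of the left hand side.
\end{definition}

To see that this makes sense, consider a monomial $u^jv^h$ of $g$. It contributes
the exponent $j\alpha_i+(h-1)\gamma_i$ for $y_i$. The pairs $(j,h-1)$ and $(e,-1)$
lie in $L$. Hence this exponent and $\beta_i-\gamma_i$ are integers, and~\eqref{hyp}
is homogeneous. The exponents are nonnegative, because $h=0$ implies $j \ge e$.

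An action of $T$ on $\C^n$ has a nonempty connected fixed point set. So its
{\em tangent representation\/} at a fixed point is well defined.

\begin{theorem}\label{normalform}
Let $T$ act effectively on $X=\C^n$ with tangent representation~$V$. Then either
$X \cong V$, or $V$ is critical and $X \cong X(V,g)$ for some admissible line.
Both isomorphisms are $T$-equivariant.
\end{theorem}

\begin{theorem}\label{platonic}
In the second case, the admissible line can be chosen such that
$$
\frac1a+\frac1b+\frac1k \; > \; 1.
$$
\end{theorem}

If we order the multiplicities such that $a<b$, the possibilities are
$$
\begin{array}{c|c|c|c|c}
k & 1 & 2 & 3 & 4,\ 5 \\ \hline
(a,b) & \text{any} & (2,b),\ (3,4),\ (3,5) & (2,3),\ (2,5) & (2,3)
\end{array}
$$

\begin{theorem}\label{onepoint}
In the second case, suppose that $\vert I_0 \vert \le 1$, as is automatic for
$n=4$. Then the line can be chosen with $k=1$. Moreover, there are $i \in I$ and
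an invariant monomial in $\C[V]$ of degree exactly one in $\xi_i$.
\end{theorem}

The first theorem is proved in Section~\ref{pf1}. The other two are proved in
Section~\ref{pf2}, for the line constructed in Section~\ref{pf1}.

\section{Proof of Theorem~\ref{normalform}}\label{pf1}

Write $A=\mathcal{O}(X)$, and let $\pi \colon X \to Y_0 := X \quot T$ be the
quotient map. We shall use the following results.
\begin{itemize}
\item
(Smith theory, see~\cite{Br}.) If $P \subset T$ is the product of a torus and a
group of prime power order, then $X^P$ is nonempty and connected, and
$H^1(X^P,\Q)=0$. Also, fixed point schemes of subgroups of $T$ are smooth.
\item
If $\dim Y_0 \le 1$, then the action is linearizable; see~\cite{Lu} for dimension
zero and~\cite{KS} for dimension one.
\item
If $\dim Y_0=2$, then $Y_0 \cong \C^2/\Gamma$ for a finite group
$\Gamma$, see~\cite{GKR}. We may take $\Gamma$ linear and without reflections.
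\item
(Abhyankar--Moh, Suzuki~\cite{AM,Su}.) A closed curve in $\C^2$ isomorphic to
$\C$ is the zero set of a coordinate. If two nonconstant polynomials generate
$\C[s]$, then the degree of one divides the degree of the other.
\end{itemize}

So we assume $\dim Y_0=2$. As $T$ is connected, $\C(Y_0)$ is algebraically closed
in $\C(X)$, and therefore it equals $K:=\C(X)^T$.

Fix a point $o \in X^T$ and put $o':=\pi(o)$. Choose homogeneous
$f_1,\dots,f_n \in A$ that vanish at $o$ and have the differentials
$\xi_1,\dots,\xi_n$ there. Only one prime factor of $f_i$ vanishes at $o$, and the
others have degree zero. Hence we may assume that each $f_i$ is prime. Let $D_i$
be its zero set.

By Luna's fundamental lemma~\cite{Lu}, the map $(f_1,\dots,f_n) \colon X \to V$
induces a map $Y_0 \to V \quot T$ that is \'etale at $o'$, and over a neighborhood
of $o'$ the variety $X$ is the pull back of $V$. This gives the following.
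\begin{itemize}
\item
For $i \in J_\nu$, the divisor $D_i$ dominates a curve $C_\nu \subset Y_0$, with
multiplicity $\alpha_i$ or $\beta_i$. Near $o'$, the curves $C_1,C_2$ correspond
to the two toric curves.
\item
For $i \in I$, the restriction of $\ord_{D_i}$ to $K$ is the monomial valuation at
$o'$ given by~$\lambda_i$.
\item
For $i \in I_0$, the divisor $D_i$ dominates $Y_0$.
\end{itemize}

\begin{lemma}\label{divisors}
Every invariant prime divisor of $X$ other than the $D_i$ dominates, with
multiplicity one, a curve different from $C_1$ and $C_2$. For $(m_1,m_2) \in L$,
the function $f^{(m_1,m_2)}$ has the divisor $m_1C_1+m_2C_2$ on $Y_0$.
Moreover, $\Cl(Y_0) \cong \Z^2/L$.
\end{lemma}

\begin{proof}
Since $\pi$ is surjective, every curve of $Y_0$ is dominated by an invariant prime
divisor. This gives the assertion on $f^{(m_1,m_2)}$.

Let $\varphi$ be a homogeneous prime not associated to any $f_i$. The $w_i$
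generate $M$. So dividing $\varphi$ by a Laurent monomial in the $f_i$ yields a
function $h \in K$. Suppose that the zero set of $\varphi$ dominates no curve other
than $C_1,C_2$. Then the divisor of $h$ on $Y_0$ is supported on $C_1 \cup C_2$.
As $r\Z^2 \subset L$ and all units are constant, $h^r$ is a scalar multiple of a
Laurent monomial in the $f_i$. This contradicts unique factorization.

Thus the zero set of $\varphi$ dominates a curve $C \ne C_1,C_2$. The function $h$
has order one along it. So the multiplicity is one, and the divisor of $h$ on $Y_0$
is $C$ plus a combination of $C_1$ and $C_2$. Consequently $C_1,C_2$ generate
$\Cl(Y_0)$. Finally, a function whose divisor on $Y_0$ is supported on
$C_1 \cup C_2$ has zeros and poles on $X$ only along the $D_i$. Hence it is a scalar
multiple of some $f^{(m_1,m_2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normalform}]
We proceed in six steps.

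\begin{step}
We lift the two curves to the plane.
\end{step}

By the slice theorem, the singularities of $Y_0$ are toric. Thus $\Gamma$ is
cyclic, and its order is $\vert \Cl(Y_0) \vert = r$. For $r>1$, the point $o'$ is
singular and hence is the image of the origin. For $r=1$, we arrange this by a
translation.

Let $\Lambda_\nu \subset \C^2$ be the preimage of $C_\nu$. By the local toric
picture, $\Lambda_1$ and $\Lambda_2$ are smooth and transversal at the origin.
All their components pass through the origin, so they are irreducible. Let
$g_1,g_2$ be their equations. By Lemma~\ref{divisors}, we may rescale these such that
\begin{equation}\label{monomials}
f^{(m_1,m_2)} \; = \; g_1^{m_1}g_2^{m_2}
\qquad \text{for all } (m_1,m_2) \in L.
\end{equation}
This identifies $\Gamma$ with $\mu_r$, acting on $g_1,g_2$ with weights $1,q$.
Every homogeneous element of $A$ is the product of a Laurent monomial in the
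$f_i$ and a function on $Y_0$ with poles only along $C_1 \cup C_2$. That is,
\begin{equation}\label{inclusion}
A \; \subset \;
\mathcal{O}(\C^2)[g_1^{-1},g_2^{-1}]^{\Gamma}\,[f_1^{\pm1},\dots,f_n^{\pm1}].
\end{equation}

\begin{step}\label{smith}
If $\varrho_\nu$ is not plain, then $\Lambda_\nu \cong \C$.
\end{step}

Take $\nu=1$. The common kernel $H \subset T$ of the $w_i$ with $i \notin J_1$ has
the character group $\Z^{J_1}/\Z(\alpha_i)_{i \in J_1}$. If $\vert J_1 \vert \ge 2$,
let $P_1$ be the identity component of $H$. Otherwise, let $P_1$ be any subgroup
of $H$ of prime order. In both cases, $P_1$ moves exactly the $\xi_i$ with $i \in J_1$.

The set $Z_1:=X^{P_1}$ is smooth and irreducible, and the local picture shows
$\pi(Z_1)=C_1$. Hence $C_1=Z_1 \quot T$ is a smooth affine curve. Its first rational
cohomology injects into $H^1(Z_1,\Q)=0$, so $C_1 \cong \C$. Now
$\Lambda_1 \setminus \{0\}$ is a connected finite \'etale cover of
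$C_1 \setminus \{o'\} \cong \C^*$, and $\Lambda_1$ is smooth at the origin.
Thus $\Lambda_1 \cong \C$.

\begin{step}
If $\varrho_1$ or $\varrho_2$ is plain, we can choose the $f_i$ such that
$g_1,g_2$ are coordinates.
\end{step}

Suppose that $\Lambda_1 \cong \C$. Then $g_1$ is a coordinate. By averaging over
$\Gamma$, we find a semiinvariant $v$ of weight $q$, vanishing at the origin, with
$\mathcal{O}(\C^2)=\C[g_1,v]$.

Now let $\varrho_2$ be plain, say $J_2=\{2\}$, and take a large $N \equiv q \bmod r$.
Near the origin, $\Lambda_2$ is the graph of a power series in $g_1$. Subtracting a
truncation of this series from $v$ and rescaling, we achieve
$v=\varepsilon g_2+\eta g_1^N$, where $\varepsilon,\eta \in K$ are regular at $o'$
and $\varepsilon(o')=1$. Put
$$
f_2' \; := \; f_2\,v/g_2 \; = \; \varepsilon f_2+\eta f_2f^{(N,-1)}.
$$
Here $f_2f^{(N,-1)}$ is a monomial in the $f_i$ of total degree at least two. So
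$f_2'$ is regular at $o$, with differential $\xi_2$. By Lemma~\ref{divisors}, it is
regular on all of $X$. Replacing $f_2$ by the prime factor of $f_2'$ vanishing at
$o$ turns $g_2$ into $v$ and leaves $\Lambda_1$ unchanged.

If $\varrho_1$ is plain as well, we first make $\Lambda_1$ a line by the same
procedure. For this, write it near the origin as a graph with respect to linear
semiinvariant coordinates, and truncate.

\begin{step}
If $g_1,g_2$ are coordinates, then $X \cong V$.
\end{step}

By~\eqref{monomials} and~\eqref{inclusion}, every element of $A$ is a Laurent
polynomial in the $f_i$. The $f_i$ are local coordinates at $o$, so no negative
exponents occur. Hence $A=\C[f_1,\dots,f_n]$.

\begin{step}\label{crit}
In the remaining case, $V$ is critical and $\Lambda_2$ is an admissible line.
\end{step}

Now neither $\varrho_1$ nor $\varrho_2$ is plain, and both curves are lines. Put
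$u:=g_1$ and $g:=g_2$, and complete $u$ to semiinvariant coordinates $u,v$ as
before. If the lines met only at the origin, then $u$ would have degree one on
$\Lambda_2$. So $\Lambda_2$ would be a graph, and $u,g$ would be coordinates.
Thus $C_1 \cap C_2$ consists of $o'$ and $k \ge 1$ other points.

With the notation of Step~\ref{smith}, the set $X^{P_1P_2}=Z_1 \cap Z_2$ is mapped
onto $C_1 \cap C_2$, and hence is disconnected. By Smith theory, $P_1$ and $P_2$
must be finite and of different orders, however they were chosen. This says that
$V$ is critical.

The scheme $Z_1 \cap Z_2$ is reduced. Taking invariants, we see that $C_1 \cap C_2$
is reduced. Therefore $\Lambda_1$ and $\Lambda_2$ meet transversally in $kr+1$
points. For a suitable parameter $s$ on $\Lambda_2$, this gives $u(s)=s\,p(s^r)$ as
required. If $\deg v(s) \ge \deg u(s)$, then $\deg v(s)=j\deg u(s)$ for some integer
$j \equiv q \bmod r$, and subtracting a multiple of $u^j$ from $v$ lowers the degree.
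After finitely many steps, $\Lambda_2$ is admissible. We rescale $v$ such that
$g$ is its normalized equation.

\begin{step}
We have $X \cong X(V,g)$.
\end{step}

Write $z,t,y_3,\dots,y_n$ for $f_1,\dots,f_n$. By the definition of $e$, we have
$v=\varepsilon g+\eta u^e$ with $\varepsilon,\eta \in K$ regular at $o'$. Put
$$
x \; := \; t^by^{\beta-\gamma}\,v/g
\; = \; \varepsilon\, t^by^{\beta-\gamma}+\eta\, z^{ae}y^{e\alpha-\gamma}.
$$
This function is regular at $o$, and hence on $X$ by Lemma~\ref{divisors}.
For a monomial $u^jv^h$ of $g$, formula~\eqref{monomials} gives
$$
t^by^{\beta-\gamma}\,u^jv^h/g \; = \; z^{aj}x^hy^{j\alpha+(h-1)\gamma}.
$$
Summing over the terms of $g$, we obtain~\eqref{hyp}. So there is a graded
homomorphism $R \to A$, where $R$ is the polynomial ring in $x,z,t,y_i$
modulo~\eqref{hyp}.

We claim that $R$ and all $R/f_iR$ are domains. View~\eqref{hyp} as a polynomial in
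$x,z,t$ over $\C[y]$. The monomial $x$ has a constant nonzero coefficient. So, for
$R$, $R/zR$ and $R/tR$, it suffices to check irreducibility over the algebraic
closure of $\C(y)$. There, after rescaling, the three equations read
$$
t^b=g(z^a,x), \qquad t^b=g(0,x), \qquad g(z^a,x)=0.
$$
The last one defines the curve $z^a=u(s)$. Since $u(s)$ and $g(0,x)$ have a simple
root, Eisenstein's criterion applies to the last two equations, and then to the
first. For $i \in I_0$, the variable $y_i$ does not occur in~\eqref{hyp}. For
$i \in I$, reduction modulo $y_i$ kills all terms involving $x$ except $x$ itself,
so $R/y_iR$ is a polynomial ring. This proves the claim.

The $f_i$ are local coordinates at $o$. Comparing dimensions, we conclude that
$R \to A$ and all $R/f_iR \to A/f_iA$ are injective. Thus $f_iA \cap R=f_iR$. On the
other hand, $A \subset R[f_1^{-1},\dots,f_n^{-1}]$ by~\eqref{inclusion}. Together,
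these facts give $R=A$.
\end{proof}

\section{Ingredients from surface theory}

In this section, we prove an inequality for two curves on an open surface.
No group action is involved.

\begin{lemma}\label{ruling}
Consider a $\PP^1$-fibration on a smooth projective surface, with general fiber
$F$. Let $C_1,C_2$ be distinct irreducible curves with $F \cdot (C_1+C_2) \le 1$.
Then $C_1 \cdot C_2 \le 1$.
\end{lemma}

\begin{proof}
One of the curves lies in a fiber, and the other is a section or lies in a fiber.
The assertion follows, because every fiber is supported on a tree of smooth curves
crossing transversally.
\end{proof}

\begin{lemma}\label{adjunction}
Let $S$ be a normal projective $\Q$-factorial surface and $B \subset S$ a reduced
curve. Let $C \not\subset B$ be an irreducible curve meeting $B$. Then
$$
(K_S+B+C) \cdot C \; \ge \; -1.
$$
\end{lemma}

\begin{proof}
On the minimal resolution $S'$, write the pull back of $K_S+B+C$ as
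$K_{S'}+B'+C'+G$, where $B',C'$ are the strict transforms and $G$ is exceptional.
If $B'$ meets $C'$, put $G_0:=0$. Otherwise, let $G_0$ be a shortest chain of
exceptional curves joining them.

For every exceptional curve $E$, we have $(K_{S'}+B'+C'+G_0)\cdot E \ge 0$. If $E$
belongs to the chain, this is the adjunction formula. If not, it follows from
$K_{S'} \cdot E \ge 0$. Hence $(G-G_0)\cdot E \le 0$ for all $E$, and negative
definiteness gives $G \ge G_0$. Consequently,
$$
(K_S+B+C)\cdot C \; \ge \; (K_{S'}+C')\cdot C'+(B'+G_0)\cdot C' \; \ge \; -2+1.
\qedhere
$$
\end{proof}

We use the minimal model theorem for log surfaces in the following form,
see~\cite{Fu}. Let $\Ybar$ be a smooth projective surface, and let $D$ be a
$\Q$-divisor on it with simple normal crossing support and coefficients in $[0,1]$.
Successively contracting curves with negative self-intersection and negative
$(K+D)$-degree, one passes through normal projective $\Q$-factorial surfaces and
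arrives at a pair $(S,D_S)$ with one of three properties:
\begin{itemize}
\item $K_S+D_S$ is semiample,
\item $S$ has a $\PP^1$-fibration on whose fibers $K_S+D_S$ is negative,
\item $S$ has Picard number one and $-(K_S+D_S)$ is ample.
\end{itemize}
In the first case, some positive multiple of $K_{\Ybar}+D$ has a nonzero section.

\begin{proposition}\label{surface}
Let $B+C_1+C_2$ be a simple normal crossing divisor on a smooth projective surface
$\Ybar$. Assume that $B$ is the support of an effective nef and big divisor, that
$C_1,C_2$ are irreducible and meet $B$, and that $k:=C_1\cdot C_2 \ge 1$. For
integers $a,b \ge 2$, put
$$
D \; := \; B+\Bigl(1-\frac1a\Bigr)C_1+\Bigl(1-\frac1b\Bigr)C_2.
$$
If no positive multiple of $K_{\Ybar}+D$ has a nonzero section, then
$1/a+1/b+1/k>1$.
\end{proposition}

\begin{proof}
We may assume $k \ge 2$. Run the minimal model program, and denote the direct
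images of $B,C_1,C_2,D$ by the same letters. The original curve $B$ is connected and
not negative definite. So its image is always a connected curve, and it meets the
images of $C_1$ and $C_2$. Intersection numbers of distinct curves do not decrease
under contractions. Hence, as long as neither $C_1$ nor $C_2$ has been contracted,
Lemma~\ref{adjunction} gives
\begin{equation}\label{two}
(K+B+C_\nu)\cdot C_\nu \; \ge \; -1, \qquad C_1\cdot C_2 \; \ge \; k.
\end{equation}
If $C_1^2<0$ at such a stage, then
$$
(K+D)\cdot C_1
\; = \; (K+B+C_1)\cdot C_1-\frac{C_1^2}{a}+\Bigl(1-\frac1b\Bigr)C_1\cdot C_2
\; > \; -1+\frac k2 \; \ge \; 0.
$$
The same applies to $C_2$. Thus neither curve is ever contracted, and~\eqref{two}
holds on the final surface $S$.

The semiample case is excluded by hypothesis. Suppose that $S$ has a
$\PP^1$-fibration as above. Its general fiber $F$ lifts to $\Ybar$ and satisfies
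$D\cdot F<2$. Since $B$ supports a big divisor, we have $B\cdot F \ge 1$. The other
two coefficients of $D$ are at least $1/2$, so $F\cdot(C_1+C_2) \le 1$. By
Lemma~\ref{ruling}, this contradicts $k \ge 2$.

Hence $S$ has Picard number one. Fix an ample class $H$, and write
$C_\nu \equiv c_\nu H$ and $K+B+C_1+C_2 \equiv cH$. By symmetry, we may assume
$c_1 \le c_2$. From~\eqref{two}, we get
$(K+B+C_1)\cdot C_1 \ge -C_2\cdot C_1/k$, which means $c-c_2 \ge -c_2/k$.
Since $-(K+D)$ is ample, we obtain
$$
\Bigl(1-\frac1k\Bigr)c_2 \; \le \; c \; < \; \frac{c_1}{a}+\frac{c_2}{b}
\; \le \; \Bigl(\frac1a+\frac1b\Bigr)c_2.
\qedhere
$$
\end{proof}

\section{Proof of Theorems~\ref{platonic} and~\ref{onepoint}}\label{pf2}

We keep the notation of Section~\ref{pf1}, in the situation of Step~\ref{crit}.
Choose a smooth projective surface $\Ybar$ with a birational morphism to a projective
closure of $Y_0$ which is an isomorphism over $Y_0 \setminus \{o'\}$. Let $B$ be the
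preimage of the hyperplane at infinity, and let $E$ be the preimage of $o'$. We write
$C_1,C_2$ also for the strict transforms of the closures of these curves.

After further blow ups in $B$ and $E$, the following holds. Each of the valuations
$\ord_{D_i}$ with $i \in I$ has a component of $E$ as its center. The divisor
$B+C_1+C_2$ has simple normal crossings, and $C_1\cdot C_2=k$.

\begin{proof}[Proof of Theorem~\ref{platonic}]
We verify the last hypothesis of Proposition~\ref{surface}. Suppose that $\omega$ is
a nonzero section of $m(K_{\Ybar}+D)$, where $m>0$ is divisible by $ab$. Write
$X=\PP^n \setminus H$, and pull $\omega$ back along the dominant rational map
$\PP^n \dashrightarrow \Ybar$. This gives a nonzero rational section $\omega'$ of
$(\Omega^2_{\PP^n})^{\otimes m}$.

A prime divisor of $X$ that is not invariant dominates $Y_0$. Together with
Lemma~\ref{divisors}, this shows that $D_1$ and $D_2$ are the only prime divisors of
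$X$ whose generic point is mapped into $B \cup C_1 \cup C_2$. At a general point of
$C_1$, choose local coordinates $h_1,h_2$ such that $h_1$ defines $C_1$. Then
$\omega$ is a regular multiple of
$$
h_1^{-m(1-1/a)}\,(dh_1\wedge dh_2)^{\otimes m}.
$$
As $h_1$ pulls back to $z^a$ times a unit, $\omega'$ is regular along $D_1$. The same
holds along~$D_2$.

Finally, $\omega$ is a section of $\Omega^2(\log(B+C_1+C_2))^{\otimes m}$. So its pull
back is logarithmic at the generic point of $H$. Hence $\omega'$ is a global section
of $\Omega^2_{\PP^n}(\log H)^{\otimes m}$. But
$\Omega^1_{\PP^n}(\log H) \cong \mathcal{O}(-1)^{\oplus n}$, so this bundle has no
nonzero sections.
\end{proof}

\setcounter{step}{0}

\begin{proof}[Proof of Theorem~\ref{onepoint}]
We construct a $\PP^1$-fibration on $\Ybar$ from an additive group action. For the
basic facts on locally nilpotent derivations, we refer to~\cite{Fr}.

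\begin{step}
There is a homogeneous locally nilpotent derivation of $A$ that does not vanish on
$\mathcal{O}(Y_0)$.
\end{step}

Let $A' \subset A$ be generated by $x,z,t$ and the $y_i$ with $i \in I$.
By~\eqref{hyp}, the ring $A$ is $A'$ or a polynomial ring in one variable over $A'$.
If an affine domain $A'$ has no nonzero locally nilpotent derivation, then every
locally nilpotent derivation of $A'[w]$ vanishes on $A'$, see~\cite{CML}. Since $A$
is a polynomial ring, it follows that $A'$ has a nonzero locally nilpotent derivation.

Let $\partial$ be its leading homogeneous component with respect to a lexicographic
order on $M$. It is again locally nilpotent. Extend it to $A$ by $\partial y_i=0$ for
$i \in I_0$. The kernel of $\partial$ is factorially closed. If it contained the
invariant monomial $f^{(r,r)}$, it would contain all $f_i$, and $\partial$ would be zero.

\begin{step}
We may assume that $\Ybar$ has a $\PP^1$-fibration whose general fiber is the closure
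of the image of a general orbit of $\partial$.
\end{step}

The torus and the flow of $\partial$ generate a connected group of dimension $n-1$.
Its field of invariants is a proper subfield of $K$, algebraically closed in $K$, and
of positive transcendence degree. So it defines a rational map $\vartheta$ from $Y_0$
to a smooth complete curve, with irreducible general fibers. The image in $Y_0$ of a
general orbit of $\partial$ is a closed curve. Hence it is the closure of a general
fiber of~$\vartheta$.

A general orbit misses any given closed subset of codimension at least two. By
Lemma~\ref{divisors}, this applies to the fiber of $\pi$ over any point different
from~$o'$. Thus $\vartheta$ has no base point in $Y_0 \setminus \{o'\}$. After blowing
up points of $B$ and $E$, it becomes a morphism on $\Ybar$. Its general fiber $F$ is
smooth and dominated by an orbit, so $F \cong \PP^1$.

\begin{step}\label{ramify}
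We have $k=1$.
\end{step}

A general orbit defines a nonconstant map $\psi \colon \C \to F \setminus B$. Since
$F$ meets $B$, we have $F \setminus B \cong \C$ and $F\cdot B=1$. So $\psi$ is a
polynomial, say of degree $N$. Call a value of $\psi$ {\em multiple\/} if all its
preimages are ramification points. Such a value accounts for at least $N/2$ of the
$N-1$ zeros of the derivative. Hence there is at most one multiple value.

The general fiber $F$ meets $C_1+C_2$ transversally, away from $B$ and $E$. At such a
point, a local equation of the curve pulls back to $z^a$ or $t^b$ times a unit. Thus
each intersection point is a multiple value. We obtain $F\cdot(C_1+C_2) \le 1$, and
Lemma~\ref{ruling} gives $k=1$.

\begin{step}
Some invariant monomial has degree one in a variable $\xi_i$ with $i \in I$.
\end{step}

The surface $\Ybar$ is rational, and the dual graph of $B+C_1+C_2$ contains a cycle.
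So $K_{\Ybar}+B+C_1+C_2$ has a nonzero section $\omega$. This divisor has degree
$F\cdot(C_1+C_2)-1$ on $F$. It follows that $F\cdot(C_1+C_2)=1$, and that the section
$\omega$ has no zeros on $F$. Say $C_1$ lies in a fiber and $C_2$ is a section.

The connected curve $C_1 \cup E$ meets $C_2$ at least twice, so it does not lie in a
fiber. Hence $F$ meets some component $E'$ of $E$, transversally and at a general point.
By Step~\ref{ramify}, this point is not a multiple value of $\psi$. A general orbit
meets $\pi^{-1}(o')$ only in general points of the $D_i$ with $i \in I$. Therefore
one of these divisors satisfies $\ord_{D_i}=\ord_{E'}$ on $K$.

On $Y_0$, the form $du\wedge dv/(ug)$ has the divisor $-C_1-C_2$. Thus
$\omega=h\,du\wedge dv/(ug)$ with $h \in \mathcal{O}(Y_0)$. As $\ord_{E'}$ is monomial
in $u$ and $g$, the form $du\wedge dv/(ug)$ has a simple pole along $E'$. Hence $h$ has
order one along $E'$. Expanding $h$ at $o'$, we find a monomial $f^{(m_1,m_2)}$ with
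$m_1,m_2 \ge 0$ and $m_1\alpha_i+m_2\beta_i=1$.
\end{proof}

\section{Counting the actions}\label{counting}

In this section, we translate the bounds for $k$ into statements about weights and
moduli. Two actions are called equivalent if they are conjugate under $\Aut(\C^n)$.

\begin{proposition}\label{lines}
Consider an admissible line, and put $d:=\deg v(s)$.
\begin{enumerate}
\item
We have $d \equiv q \bmod r$, and $kr+1=dl$ with an integer $l \ge 2$.
\item
Up to equivariant isomorphism, $X(V,g)$ is determined by $V$, the number $d$, and the
set of roots of $p$ up to a common factor.
\item
If $k=1$, then $d=q$, and $X(V,g)$ is equivariantly isomorphic to
\begin{equation}\label{unique}
x \; = \; t^by^{\beta-\gamma}
+y^{-\gamma}\bigl(z^ay^\alpha-x^ly^{l\gamma}\bigr)^{q},
\qquad \gamma_i=\min(q\alpha_i,\beta_i).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion~(i) follows from the Abhyankar--Moh theorem. Rescaling $u$ or $v$ changes
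$X(V,g)$ only by a rescaling of $x,z,t$. So we may take $v(s)$ monic, and we may
multiply all roots of $p$ by a common factor.

Let $c$ be the leading coefficient of $u(s)$. The polynomials $u-cv^l$ and $v$ still
generate $\C[s]$. So the degree of $u-cv^l$ is less than $d$ or divisible by $d$, and
in either case it is at most $(l-1)d$. Hence $u$ and $d$ determine all coefficients of
$v$ except the constant one, which is zero. This proves~(ii).

If $k=1$, then $d \le r$ forces $v(s)=s^q$, and we may assume $u(s)=s+s^{r+1}$. Then
$g=v-(u-v^l)^q$ and $e=q$, which gives~\eqref{unique}.
\end{proof}

\begin{corollary}\label{criterion}
An effective action of an $(n-2)$-dimensional torus on $\C^n$ is linearizable unless
its tangent representation is critical, of type $(a,b;r,q)$ say, and there are positive
integers $k$ and $d$ with
$$
\frac1a+\frac1b+\frac1k>1, \qquad d \equiv q \bmod r, \qquad d \mid kr+1.
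$$
In particular, it is linearizable if $qq'>5r+1$, where $q'$ is the least positive
inverse of $q$ modulo $r$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{normalform} and~\ref{platonic} with Proposition~\ref{lines}~(i).
For the last statement, note that $d \ge q$, $l \ge q'$ and $k \le 5$.
\end{proof}

\begin{corollary}
Fix a faithful $n$-dimensional representation $V$ of $T$, and consider the
non-linearizable actions on $\C^n$ with tangent representation $V$, up to equivalence.
\begin{enumerate}
\item
They are contained in finitely many families of dimension at most four.
\item
If $1/a+1/b \le 1/2$ or $\vert I_0 \vert \le 1$, there is at most one of them. It can
exist only if $q$ divides $r+1$, and then it is given by~\eqref{unique}.
\end{enumerate}
In particular, $\Aut(\C^4)$ has only countably many conjugacy classes of
two-dimensional tori.
\end{corollary}

\begin{proof}
For~(i), use $k \le 5$ and Proposition~\ref{lines}~(ii). Under either hypothesis
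of~(ii), we have $k=1$ by Theorem~\ref{platonic} or Theorem~\ref{onepoint}, so
Proposition~\ref{lines}~(iii) applies.
\end{proof}

\section{Examples}

We conclude by applying the results to some systems of weights.

\begin{example}
Suppose that $\C^n \quot T$ is the surface singularity $A_{r-1}$. Then $q=q'=r-1$, and
$qq'>5r+1$ holds for $r \ge 8$. So every action of complexity two on an affine space
whose quotient is of type $A_m$ with $m \ge 7$ is linearizable.
\end{example}

\begin{example}
Let $n=4$, and take the degrees $(1,0)$, $(2,2)$, $(-14,-15)$, $(0,3)$. The pairs
$(\alpha_i,\beta_i)$ are
$$
(2,0), \qquad (0,3), \qquad (1/7,\,3/7), \qquad (5/7,\,1/7).
$$
This representation is critical of type $(2,3;7,3)$. Corollary~\ref{criterion} leaves
the possibility $k=2$, because $15=3\cdot5$. However, Theorem~\ref{onepoint} requires
$k=1$, and $3$ does not divide $8$. Thus every action on $\C^4$ with these weights is
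linearizable.
\end{example}

\begin{example}
Let $n=4$ and $r=1$, with $\lambda_1=(2,0)$ and $\lambda_2=(0,3)$. If
$\lambda_3=(2,3)$ and $\lambda_4=(3,2)$, then no invariant monomial has degree one in
$\xi_3$ or $\xi_4$. By Theorem~\ref{onepoint}, the action is linearizable.

If $\lambda_3=(1,1)$ and $\lambda_4=0$, the only candidate is the cylinder over the
Russell cubic,
$$
x+x^2y_3 \; = \; z^2+t^3.
$$
If $\lambda_3=(2,1)$ and $\lambda_4=(1,2)$, the only candidate is
$$
x+x^2y_3y_4 \; = \; z^2y_3+t^3y_4.
$$
In both cases, the fixed point set $z=t=0$ of the subgroup $\mu_2\times\mu_3$ is
disconnected, so the action is not linear. Hence a non-linearizable action on $\C^4$
with these weights exists if and only if the respective hypersurface is isomorphic
to $\C^4$.
\end{example}

\end{document}
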